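\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mX}{\mathcal{X}}

\title{A short proof of the typical structure of sets with large sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenadov and Verlinde found the asymptotics of $\log \Pr(|\N \setminus (A+A)| \ge m)$ for a $p$-random set $A \subseteq \N$ with $p \gg m^{-1/2}$. They also showed that, for $\lambda = o(k^{1/4}/\log^{1/2} n)$, almost every $k$-set $A \subseteq \{1,\ldots,n\}$ with $|A+A| \le \lambda k$ lies in an arithmetic progression of length $\lambda k/2 + o(\lambda k)$. We give short, self-contained proofs of both theorems. The first follows from an elementary bound on independent sets and Markov's inequality, without containers. The second combines the same bound with a single greedy procedure, and holds in the wider range $\lambda = o(k^{1/3}/\log^{2/3} n)$.
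\end{abstract}

\section{Introduction}

The \emph{sumset} of a set of integers $A$ is
\[
A + A = \{a + b : a, b \in A\}.
\]
By Freiman's theorem \cite{freiman}, a finite set with $|A+A| \le \lambda |A|$ occupies a positive proportion of a generalised arithmetic progression of bounded dimension, where both the proportion and the dimension are controlled by $\lambda$ alone.

Far more is expected of a \emph{typical} such set. Every $k$-subset of an arithmetic progression of length $\lambda k/2$ has at most $\lambda k$ sums, and Alon, Balogh, Morris and Samotij \cite{abms} conjectured that these examples give the correct count of $k$-sets $A \subseteq \{1,\ldots,n\}$ with $|A+A| \le \lambda k$, up to a factor $2^{o(k)}$. Green and Morris \cite{gm} confirmed this for bounded $\lambda$, Campos \cite{campos} for $\lambda = o(k/\log^3 n)$, and Liu, Mattos and Szab\'o \cite{lms} for $\lambda = o(k/\log^2 n)$. The last two papers also show that a typical $A$ has all but $o(k)$ of its elements in a progression of length $\lambda k/2 + o(\lambda k)$.

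It is harder to show that there are no exceptional elements at all. For small $\lambda$ this was done by Campos, Collares, Morris, Morrison and Souza \cite{ccmms}, with a very precise error term. Nenadov and Verlinde \cite[Theorem 1]{nv} proved it for $8 \le \lambda = o(k^{1/4}/\log^{1/2} n)$, and conjectured it for $\lambda = o(k/\log n)$. We give a simpler proof of their theorem, which also covers larger $\lambda$.

\begin{thm}\label{thm:structure}
Suppose $n,k,\lambda \in \N$ satisfy $4 \le \lambda = o(k^{1/3}/\log^{2/3} n)$. Choose $A$ uniformly from the $k$-subsets of $\{1,\ldots,n\}$ with $|A+A| \le \lambda k$. With high probability, some arithmetic progression of size $\lambda k/2 + o(\lambda k)$ contains $A$.
\end{thm}

The proofs in \cite{ccmms} and \cite{nv} pass through a large deviation estimate for random sumsets, which we also reprove.

\paragraph{Sumsets of random sets.}
A \emph{$p$-random subset} $A$ of $\N = \{1,2,\ldots\}$ contains each integer independently with probability $p$. With probability $(1-p)^{\lfloor m/2 \rfloor}$ it has no element up to $m/2$, and then $A+A$ misses at least $m$ positive integers. Green and Morris \cite{gm} proved that, for constant $p$, no other way of missing $m$ integers is substantially more likely. This was extended to $p \gg m^{-1/8}$ in \cite{ccmms}, and to the optimal range $p \gg m^{-1/2}$ by Nenadov and Verlinde \cite[Theorem 2]{nv}. We obtain their result in the following form.

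\begin{thm}\label{thm:missing}
If $m \in \N$, $0 < \eps < 1/2$ and
\[
6 \sqrt{\frac{\log(1/\eps)}{\eps^2 m}} \le p \le 1/2,
\]
then a $p$-random subset $A \subseteq \N$ satisfies
\[
\Pr\Big( \big|\N \setminus (A+A)\big| \ge m \Big) < (1-p)^{m/2 - \eps m}.
\]
\end{thm}

In \cite{nv} the same conclusion is reached under the stronger assumption $p \ge C\log(1/\eps)/\sqrt{\eps^3 m}$.

\paragraph{Structure of the paper.}
If $A+A$ avoids a set $T$, then $A$ is independent in the graph which joins two numbers when their sum is in $T$. This point of view was used to study missing sums by Lazarev, Miller and O'Bryant \cite{lmo} and by Chu et al.\ \cite{chu}, and it is close to Alon's method \cite{alon} for counting sum-free sets. Our main observation is that a set $T$ of about $1/p$ missing sums already accounts for the full cost $(1-p)^{m/2}$, and that there are few enough such sets to sum over all of them. We prove the required bound on independent sets in Section~\ref{sec:independent} and deduce Theorem~\ref{thm:missing} in Section~\ref{sec:missing}. These two short arguments take the place of Sections 3--6 of \cite{nv}, which use containers for sum-robust and for sum-regular pairs, a dyadic decomposition, and a finitary version of the theorem.

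For Theorem~\ref{thm:structure} we keep the outline of \cite{nv}: find a progression which nearly contains $A$, and show that an element far from it forces many missing sums. The progression is found in Section~\ref{sec:containers}. Letting $\sqrt{\lambda k}$ elements of $A$ stay outside the container gives us control over \emph{every} element of the container. As a result, a direct argument replaces Pollard's theorem and its stability version. We finish in Section~\ref{sec:typical}, where a reduction modulo a suitable integer lets us apply the bound on independent sets once more. No result from the cited papers is assumed.

\section{Preliminaries}

We write $[n] = \{1,\ldots,n\}$ and $\Z_q = \Z/q\Z$. Logarithms are natural. A $p$-random subset of a set $W$ is denoted by $W_p$, and the number of edges of a graph $G$ by $e(G)$.

\paragraph{Sum graphs.}
For finite subsets $V$ and $T$ of an abelian group, let $G(V,T)$ be the graph on $V$ in which distinct $u$ and $v$ are adjacent if $u+v \in T$. Its maximum degree is at most $|T|$. If $A+A$ is disjoint from $T$, then $A \cap V$ is independent in $G(V,T)$.

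\paragraph{From probabilities to counting.}
We use the following variant of Pittel's inequality.

\begin{lem}\label{lem:count}
Let $h,k \in \N$ with $p := k/h \le 1/2$, and put $K = (h+1)\binom{h}{k}$. If $\mA$ is a family of subsets of a finite set $W$, each of size at most $k$, then
\[
|\mA| \le K (1-p)^{h - |W|} \Pr(W_p \in \mA).
\]
\end{lem}

\begin{proof}
The most likely value of $\mathrm{Bin}(h,p)$ is $k$, so $K p^k (1-p)^{h-k} \ge 1$. As $p \le 1-p$, each $A \in \mA$ has
\[
\Pr(W_p = A) \ge p^k (1-p)^{|W|-k} \ge (1-p)^{|W|-h}/K. \qedhere
\]
\end{proof}

\section{Independent sets}\label{sec:independent}

The next lemma is used in both proofs. Sharp bounds on the number of independent sets are due to Kahn \cite{kahn} and Zhao \cite{zhao} for regular graphs, and to Sah, Sawhney, Stoner and Zhao \cite{sssz} in general. Like the latter authors we argue by deleting a vertex, but an approximate bound suffices for us and makes the induction immediate.

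\begin{lem}\label{lem:independent}
Let $0 < p, \eps < 1$, and let $r \ge \log(1/\eps)/(\eps p)$. If $G$ is a finite graph with maximum degree at most $r$, then a $p$-random set of its vertices is independent with probability at most $(1-p)^{(1-\eps) e(G)/r}$.
\end{lem}

\begin{proof}
Denote the probability by $\pi(G)$ and set $\theta = (1-p)^{1-\eps}$. We use induction on the number of vertices, the case of no vertices being trivial. Let $v$ be a vertex, of degree $d$ say, and let $G'$ be obtained by deleting $v$ and its neighbours. Every deleted edge contains a neighbour of $v$, so $e(G') \ge e(G) - dr$. Conditioning on whether $v$ is chosen gives
\[
\pi(G) = (1-p)\,\pi(G - v) + p(1-p)^d\,\pi(G') \le \theta^{e(G)/r} \Big( (1-p)\theta^{-d/r} + p(1-p)^{\eps d} \Big).
\]
The last factor is a convex function of $d$. It equals $1$ at $d = 0$, and at $d = r$ it equals
\[
(1-p)^\eps + p(1-p)^{\eps r} \le 1 - \eps p + p e^{-\eps p r} \le 1.
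\]
Hence it is at most $1$ for all $0 \le d \le r$.
\end{proof}

\section{Probability of missing many sums}\label{sec:missing}

\begin{proof}[Proof of Theorem~\ref{thm:missing}]
Set
\[
\theta = (1-p)^{1-\eps}, \qquad r = \left\lceil \frac{\log(1/\eps)}{\eps p} \right\rceil \le \frac{2\log(1/\eps)}{\eps p}, \qquad a = \lfloor (1-\eps)m \rfloor + 1.
\]
The assumption on $p$ gives $16r \le \eps p m$ and $\eps^2 m > 2$. Let $M$ count the ordered $r$-tuples of distinct integers $x_1,\ldots,x_r \ge a$, none of which is in $A+A$. If $A+A$ misses $m$ positive integers, then at least $\eps m \ge 2r$ of them are at least $a$, and so $M \ge (\eps m/2)^r$.

For an $r$-set $T = \{x_1,\ldots,x_r\}$, the graph $G([\max T],T)$ has $\sum_i \lfloor (x_i-1)/2 \rfloor \ge \sum_i (x_i-2)/2$ edges. By Lemma~\ref{lem:independent}, $A+A$ avoids $T$ with probability at most $\prod_i \theta^{(x_i-2)/(2r)}$. Since $\theta^{1/(2r)} \le e^{-p/(4r)} \le 1 - p/(8r)$, we get
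\[
\mathbb{E}[M] \le \bigg( \sum_{x \ge a} \theta^{(x-2)/(2r)} \bigg)^{r} = \frac{\theta^{a/2-1}}{(1-\theta^{1/(2r)})^r} \le \left( \frac{8r}{p} \right)^r \theta^{a/2-1}.
\]
Markov's inequality now yields
\[
\Pr\Big( \big|\N \setminus (A+A)\big| \ge m \Big) \le \left( \frac{16r}{\eps p m} \right)^r \theta^{a/2-1} \le (1-p)^{(1-\eps)^2 m/2 - 1} < (1-p)^{m/2-\eps m}. \qedhere
\]
\end{proof}

\section{Structural containers}\label{sec:containers}

The goal of this section is the following lemma. It differs from the container results of \cite{campos,lms,nv} in that a few elements may be left uncovered, while the large containers are exact progressions.

\begin{lem}\label{lem:structural}
Let $n,t \in \N$ and $1/t \le \delta \le 1/100$. There is a family $\mC$ of at most $(2n+1)^{22\sqrt{t}/\delta}$ sets of integers such that:
\begin{itemize}
\item if $A \subseteq [n]$ and $|A+A| \le t$, then $|A \setminus S| \le \sqrt{t}$ for some $S \in \mC$;
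\item each $S \in \mC$ has size at most $(1/2-\delta)t$, or is an arithmetic progression of size at most $(1/2+26\delta)t$.
\end{itemize}
\end{lem}

Fix such $n$, $t$ and $\delta$ for the rest of the section. Call a finite set $X \subseteq \Z$ \emph{tight} if there is $Y \subseteq \Z$ with
\begin{equation}\label{eq:tight}
|Y| \le t \qquad \text{and} \qquad |(x+X) \setminus Y| \le \delta t \quad \text{for every } x \in X.
\end{equation}
We first construct tight containers, and then describe their structure. Steps 2 and 3 of the procedure below are essentially those used to build the initial container in \cite{lms,nv}. As in \cite{campos,lms,nv}, progress means that the container shrinks or the known part of $A+A$ grows. It turns out that repeating this initial step is all that is needed.

\begin{lem}\label{lem:greedy}
There is a family $\mX$ of at most $(2n+1)^{22\sqrt{t}/\delta}$ tight sets such that every $A \subseteq [n]$ with $|A+A| \le t$ satisfies $|A \setminus X| \le \sqrt{t}$ for some $X \in \mX$.
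\end{lem}

\begin{proof}
Let $s = \lceil \sqrt{t}\, \rceil$. Given $A$, start with $Z = [n]$ and $Y = \emptyset$. At any moment, call $x \in Z$ \emph{heavy} if $|(x+Z) \setminus Y| > \delta t$. While $A$ has at least $s$ heavy elements, perform the following round.
\begin{enumerate}
\item Choose a set $B$ of $s$ heavy elements of $A$.
\item While some $a \in A$ has $|(a+B) \setminus Y| > \delta s/4$, choose such an $a$ and add all of $a+B$ to $Y$.
\item Delete from $Z$ every $x$ with $|(x+B) \setminus Y| > \delta s/4$.
\end{enumerate}
We always have $A \subseteq Z$ and $Y \subseteq A+A$. When the procedure stops, output the set $X$ of elements of $Z$ which are not heavy. Then $X$ and $Y$ satisfy \eqref{eq:tight}, and $|A \setminus X| \le s-1 \le \sqrt{t}$.

\paragraph{Number of rounds.}
In a given round, let $D$ be the number of pairs $(x,b) \in Z \times B$ with $x+b \notin Y$. Just after Step 1 we have $D > \delta t s$, and after Step 3 we have $D \le \delta s |Z|/4$. At most $st$ pairs have their sum in $Y$, so at the end of the round $s|Z| \le st + \delta s|Z|/4$. This gives $|Z| \le 2t$, and in turn $D \le \delta t s/2$.

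Adding one element to $Y$, or deleting one from $Z$, lowers $D$ by at most $s$. Therefore each round lowers $|Z| - |Y|$ by at least $\delta t/2$. From the end of the first round onwards this quantity lies between $-t$ and $2t$, so there are at most $1 + 6/\delta \le 7/\delta$ rounds.

\paragraph{Number of outputs.}
Each choice in Step 2 adds more than $\delta s/4$ elements to $Y$, so there are at most $4t/(\delta s) \le 4s/\delta$ such choices over all rounds. Thus at most $11s/\delta \le 22\sqrt{t}/\delta$ elements are chosen in total. The list of these elements, each marked with the step (1 or 2) which chose it, determines the final $Y$ and $Z$, and hence $X$. There are at most $(2n+1)^{22\sqrt{t}/\delta}$ such lists.
\end{proof}

The next lemma is a weak form of Lev's theorem on restricted sumsets \cite{lev} (see also \cite{sx}). Its proof joins two classical ideas: reduction modulo the largest element, as in Lev and Smeliansky \cite{ls}, and the argument, going back to Fournier \cite{fournier}, that a set with very many almost-periods is close to a coset.

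\begin{lem}\label{lem:tight}
A tight set $X$ with $|X| > (1/2-\delta)t$ lies in an arithmetic progression of size at most $(1/2+26\delta)t$.
\end{lem}

\begin{proof}
In \eqref{eq:tight} we can take $Y \subseteq X+X$, so after translating and rescaling we may assume that $\min X = 0$ and $\gcd X = 1$. Let $\ell = \max X$ and $U = X \cup (\ell+X)$. Then $|U| = 2|X|-1$, and $|U \setminus Y| \le 2\delta t$ by \eqref{eq:tight}. Using $\delta t \ge 1$, we deduce that $|X| \le (1/2+2\delta)t$ and
\[
|Y \setminus U| = |Y| - |U| + |U \setminus Y| \le 5\delta t.
\]
Consequently $|(x+X) \setminus U| \le 6\delta t$ for every $x \in X$.

The sets $X$ and $U$ have the same image $V$ in $\Z_\ell$, and $|V| = |X|-1 > 24\delta t$. For $g \in \Z_\ell$ define
\[
f(g) = |(g+V) \setminus V|.
\]
We have just seen that $f \le 6\delta t$ on $V$. Moreover, $f(-g) = f(g)$ and $f(g+g') \le f(g)+f(g')$. Hence $f \le 12\delta t$ on $H := V-V$, and $f \le 24\delta t < |V|$ on $H+H$. But $f(g) < |V|$ holds only for $g \in H$. It follows that $H+H \subseteq H$, so $H$ is a subgroup. As $H \supseteq V$ and $\gcd X = 1$, we have $H = \Z_\ell$. Thus
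\[
|V|^2 = \sum_{g \in \Z_\ell} |(g+V) \cap V| \ge \ell\,(|V| - 12\delta t).
\]
Since $|V| > 24\delta t$, this gives $\ell \le |V| + 24\delta t$. So $X \subseteq \{0,\ldots,\ell\}$ with $\ell+1 \le |X| + 24\delta t \le (1/2+26\delta)t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structural}]
Take the family from Lemma~\ref{lem:greedy}, and replace each member of size greater than $(1/2-\delta)t$ by the progression from Lemma~\ref{lem:tight}.
\end{proof}

\section{The typical structure}\label{sec:typical}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Set
\[
t = \lambda k, \qquad h = \lceil t/2 \rceil, \qquad p = k/h, \qquad K = (h+1)\binom{h}{k},
\]
so that $1/\lambda \le p \le 1/2$ and $pt \ge k$. We may assume $n \ge h$, since otherwise $[n]$ is the required progression. The family $\mF$ of $k$-sets $A \subseteq [n]$ with $|A+A| \le t$ then contains every $k$-subset of $[h]$, so $|\mF| \ge K/(n+1)$. The assumption $\lambda^3 \log^2 n = o(k)$ will be used in the forms
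\begin{equation}\label{eq:range}
\sqrt{t} \log n = o(k/\lambda) \qquad \text{and} \qquad \lambda^2 \log^2 n = o(k/\lambda).
\end{equation}

Fix $0 < \delta \le 1/250$. Implicit constants may depend on $\delta$, and $k$ is taken sufficiently large. Call $A \in \mF$ \emph{bad} if no arithmetic progression of size at most $(1/2+250\delta)t$ contains it. We show that there are $o(|\mF|)$ bad sets; the theorem follows by letting $\delta$ tend to $0$ slowly.

Let $\mC$ be given by Lemma~\ref{lem:structural}, and for $S \in \mC$ put
\[
\mB_S = \{A \cap S : A \in \mF \text{ is bad}\}.
\]
Every bad set consists of a member of some $\mB_S$ and at most $\sqrt{t}$ further elements of $[n]$. By \eqref{eq:range}, the number of ways to choose $S$ and these elements is $e^{o(k/\lambda)}$, and also $K \le e^{o(k/\lambda)} |\mF|$. It therefore suffices to prove that, uniformly in $S \in \mC$,
\begin{equation}\label{eq:goal}
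|\mB_S| \le K e^{-\Omega(k/\lambda)}.
\end{equation}

If $|S| \le (1/2-\delta)t$, then Lemma~\ref{lem:count} with $W = S$ gives $|\mB_S| \le K(1-p)^{\delta t} \le K e^{-\delta k}$. So suppose that $S$ is an arithmetic progression with $(1/2-\delta)t < |S| \le (1/2+26\delta)t$. Let $w = \lceil 110\delta t \rceil \le |S|$, and let $S^-$ and $S^+$ consist of the first and the last $w$ terms of $S$, respectively. Define
\begin{align*}
\mA_1 &= \big\{ B \subseteq S : |B| \le k \text{ and } \min\{|B \cap S^-|, |B \cap S^+|\} \le \delta k \big\}, \\
\mA_2 &= \big\{ B \subseteq S : |B| \le k \text{ and } |B+B| \le t - \delta k \big\}.
\end{align*}
Three claims now give \eqref{eq:goal}. The first is an observation from \cite[Section 8]{nv}.

\begin{claim}
$\mB_S \subseteq \mA_1 \cup \mA_2$.
\end{claim}

\begin{proof}
Let $A$ be bad, and suppose $A \cap S \notin \mA_1$. Adding $w$ terms at each end of $S$ gives a progression of size at most $(1/2+250\delta)t$, which must miss some $b \in A$. Let $d$ be the common difference of $S$. If $b$ is not congruent modulo $d$ to the elements of $S$, then $b+S$ is disjoint from $S+S$. Otherwise $b > \max S + wd$ or $b < \min S - wd$, and then $b+S^+$ or $b+S^-$, respectively, is disjoint from $S+S$. In every case $A+A$ has more than $\delta k$ elements outside $S+S$, so $A \cap S \in \mA_2$.
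\end{proof}

\begin{claim}
$|\mA_1| \le 2K e^{-2\delta k}$.
\end{claim}

\begin{proof}
Markov's inequality applied to $2^{-|S_p \cap S^+|}$ gives
\[
\Pr\big( |S_p \cap S^+| \le \delta k \big) \le 2^{\delta k}(1-p/2)^w \le e^{\delta k - 55\delta pt},
\]
and the same holds for $S^-$. Since $1-p \ge e^{-2p}$, we also have $(1-p)^{h-|S|} \le e^{52\delta pt}$. By Lemma~\ref{lem:count}, $|\mA_1| \le 2K e^{\delta k - 3\delta pt} \le 2K e^{-2\delta k}$.
\end{proof}

\begin{claim}
$|\mA_2| \le K e^{-(\delta/8 - o(1))k/\lambda}$.
\end{claim}

\begin{proof}
The size of $\mA_2$ depends only on the length of $S$, so we may assume that $S$ is an interval. Set
\[
q = \lceil t - \delta k/2 \rceil, \qquad \eps = \frac{\delta}{4\lambda}, \qquad r = \left\lceil \frac{\log(1/\eps)}{\eps p} \right\rceil.
\]
As $\lambda, q \le t \le 2n$, it follows from \eqref{eq:range} that $r \log q = O(\lambda^2 \log^2 n) = o(k/\lambda)$. In particular, $r \le \delta k/2$.

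Since $|S| \le q$, distinct members of $\mA_2$ have distinct images in $\Z_q$. The sumset of such an image has at most $t - \delta k \le q-r$ elements, so the image is independent in $G(\Z_q,T)$ for some $r$-set $T \subseteq \Z_q$. There are at most $q^r$ of these graphs. Each has maximum degree at most $r$, and at least $r(q/2-1)$ edges, because for any $y$ the equation $2x = y$ has at most two solutions in $\Z_q$. Lemma~\ref{lem:count} with $W = \Z_q$ and Lemma~\ref{lem:independent} give
\[
|\mA_2| \le K q^r (1-p)^{h - q + (1-\eps)(q/2-1)}.
\]
The exponent of $1-p$ is at least $(t-q)/2 - \eps t/2 - 1 \ge \delta k/8 - 2$. As $p \ge 1/\lambda$ and $q^r = e^{o(k/\lambda)}$, the claim follows.
\end{proof}

This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\end{document}
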